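\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[textwidth=15cm,textheight=24cm,hmarginratio=1:1,vmarginratio=1:1]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\Hi}{\mathcal H}
\newcommand{\norm}[1]{\lVert #1\rVert_{A^p_\alpha}}
\newcommand{\opnorm}{\lVert \Hi\rVert_{A^p_\alpha\to A^p_\alpha}}

\begin{document}

\title[The norm of the Hilbert matrix operator]{A short proof of the norm formula for the Hilbert matrix operator on weighted Bergman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindstr\"om, Miihkinen and Wikman proved that the Hilbert matrix operator has norm $\pi/\sin\frac{(2+\alpha)\pi}{p}$ on $A^p_\alpha$ for $\alpha\ge0$ and $2+2\alpha<p<2(2+\alpha)$, provided that $p$ is large enough or that a certain integral inequality holds. We give a short proof, based on the Poisson formula and H\"older's inequality, in which neither proviso is needed. The same proof covers $-1<\alpha<0$ when $p\ge2$.
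\end{abstract}

\maketitle

\section{Introduction}

The Hilbert matrix acts on Taylor coefficients, and in this way it defines an operator $\Hi$ on spaces of analytic functions in the unit disk $\D$. Diamantopoulos and Siskakis \cite{DS} estimated its norm on the Hardy spaces, and Diamantopoulos \cite{Di} did so on the Bergman spaces $A^p$. The exact norm on $A^p$ is $\pi/\sin\frac{2\pi}{p}$. This is due to Dostani\'c, Jevti\'c and Vukoti\'c \cite{DJV} for $p\ge4$ and to Bo\v{z}in and Karapetrovi\'c \cite{BK} for $2<p<4$; a simplification of the latter proof is given in \cite{LMW19}.

For the weighted spaces, Karapetrovi\'c \cite{K18} conjectured that
\begin{equation}\label{formula}
\opnorm=\frac{\pi}{\sin\frac{(2+\alpha)\pi}{p}}
\end{equation}
whenever $1<2+\alpha<p$. He proved the lower bound in general, and the upper bound for $\alpha\ge0$ and $p\ge2(2+\alpha)$. Put $p_\alpha=2+\alpha+\sqrt{\alpha^2+\frac72\alpha+3}$. The main theorem of Lindstr\"om, Miihkinen and Wikman \cite[Theorem 1.1]{LMW} states that \eqref{formula} holds for $\alpha\ge0$ in each of two cases:
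\begin{enumerate}
\item[(a)] $p_\alpha\le p<2(2+\alpha)$;
\item[(b)] $2+2\alpha<p<p_\alpha$ and, with $I_t$ the regularized incomplete Beta function,
\begin{equation}\label{condition}
\int_0^1 I_t\Big(\frac{2+\alpha}{p},1-\frac{2+\alpha}{p}\Big)t^{2p-4\alpha-5}(1-t^4)^\alpha\,dt\le\frac1{4(\alpha+1)}.
\end{equation}
\end{enumerate}
The range in (a) was later enlarged by Karapetrovi\'c \cite{K21}, Dmitrovi\'c and Karapetrovi\'c \cite{DK}, Dai \cite{Dai}, and Bao, Tian and Wulan \cite{BTW}. Dai also settled the cases $0<\alpha\le\frac1{47}$ and $\alpha=1$, as well as $-1<\alpha<0$ with $p\ge2(2+\alpha)$. Recently Wulan, Zhou and Zhu \cite{WZZ} proved \eqref{formula} for even $p$ with $\frac{2+\alpha}{p}\le\frac{p}{2p-2}$, and for all admissible $\alpha$ when $p=2,4,6,8,10$. They also showed that the conjecture fails for certain very large $p$ and $\alpha$.

Our purpose is to give a short proof of the following theorem.

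\begin{thm}\label{main}
Let $\alpha>-1$ and $p>2+\alpha$. If $p\ge\max\{2,\,2+2\alpha\}$, then
\[
\opnorm=\frac{\pi}{\sin\frac{(2+\alpha)\pi}{p}}.
\]
\end{thm}

For $\alpha\ge0$ we have $p_\alpha>2+2\alpha$, so both (a) and (b) imply $p>2+2\alpha$. Thus Theorem \ref{main} contains the theorem of \cite{LMW} and shows that \eqref{condition} can be dropped from it. As far as we know, this has not been observed before, and the case $-1<\alpha<0$, $2<p<2(2+\alpha)$ is also new. Some of the results quoted above reach values $p<2+2\alpha$, which we do not treat.

As in the earlier work, we write $\Hi$ as an average of weighted composition operators $T_t$. In \cite{BK,LMW,BTW} the norm of $T_tf$ is expressed as an integral over a subdisk of $\D$, and this subdisk is enlarged to an annulus. The outcome is a radial weight, and when that weight is at most $1$ the proof ends at once; this is the situation in \cite{BTW}. For small $p$, however, the weight is unbounded. One then needs an analysis of its sign changes, the monotonicity of integral means, and a further inequality such as \eqref{condition}. We avoid all three by comparing $T_tf$ on each circle with $f$ on a single, suitably chosen circle. The resulting weight is at most $1$ in the whole range of Theorem \ref{main}.

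The comparison uses the harmonic majorant argument behind Littlewood's subordination theorem \cite[Chapter 1]{Du}. It is a version for interior circles of the Hardy space estimate for $T_t$ in \cite{DS}. The closest earlier result is the theorem for even $p$ in \cite{WZZ}, which is proved by a Schur test on Taylor coefficients; see Example \ref{ex}. Our use of H\"older's inequality replaces the combination of Minkowski's inequality and a tangent line estimate that goes back to \cite{BK}.

Section 2 fixes the notation. Section 3 contains the comparison of circle means and the bound for the weight. Theorem \ref{main} is proved in Section 4, which ends with some special cases.

\section{Preliminaries}

Throughout, $\alpha>-1$, $p>2+\alpha$ and $\gamma=\frac{2+\alpha}{p}\in(0,1)$. For $0<s<1$ we denote the mean of a function $g$ over the circle $|z|^2=s$ by
\[
\langle g\rangle_s=\frac1{2\pi}\int_0^{2\pi}g(\sqrt s\,e^{i\theta})\,d\theta .
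\]
Let $dA$ be the normalized area measure on $\D$ and let $dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA$. The space $A^p_\alpha$ consists of the analytic functions $f$ in $\D$ for which
\[
\norm f^p=\int_\D|f|^p\,dA_\alpha=(\alpha+1)\int_0^1\langle|f|^p\rangle_s\,(1-s)^\alpha\,ds<\infty .
\]

For $f(z)=\sum_k a_kz^k$ in $A^p_\alpha$ we have the standard representation (see \cite{Di,K18})
\begin{equation}\label{rep}
\Hi f(z):=\sum_{n=0}^\infty\Big(\sum_{k=0}^\infty\frac{a_k}{n+k+1}\Big)z^n=\int_0^1T_tf(z)\,dt,
\end{equation}
where
\[
T_tf(z)=\frac1t\,\phi_t(z)f(\phi_t(z)),\qquad \phi_t(z)=\frac{t}{1-(1-t)z}.
\]
For $f(z)=z^k$, formula \eqref{rep} is the identity $\binom{n+k}{k}\int_0^1t^k(1-t)^n\,dt=\frac1{n+k+1}$. It extends to $A^p_\alpha$ because Taylor polynomials converge in norm, and because the growth estimate $|f(w)|\le\norm f(1-|w|)^{-\gamma}$ gives $|T_tf(z)|\le\norm f(1-t)^{-\gamma}(1-|z|)^{-1-\gamma}$.

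With $\lambda=\frac{1-t}{t}$, the definition of $\phi_t$ can be written as
\begin{equation}\label{phi}
\frac1{\phi_t(z)}=1+\lambda(1-z),\qquad\text{or}\qquad 1-\phi_t(z)=\lambda(1-z)\phi_t(z).
\end{equation}

We use the Poisson formula for the disk $|z|^2<s$ at the point $s$. On the boundary of this disk $|z-s|=\sqrt s\,|1-z|$, so the Poisson kernel $(s-s^2)/|z-s|^2$ equals $(1-s)/|1-z|^2$. Hence, if $h$ is harmonic in the disk and continuous on its closure,
\begin{equation}\label{poisson}
h(s)=(1-s)\Big\langle\frac{h(z)}{|1-z|^2}\Big\rangle_s .
\end{equation}

Finally, we put
\[
\psi(t)=t^{\gamma-1}(1-t)^{-\gamma},\qquad B=\int_0^1\psi(t)\,dt=\frac{\pi}{\sin\pi\gamma},\qquad I(u)=\frac1B\int_0^u\psi(t)\,dt .
\]
The substitution $t=ux$ shows that
\begin{equation}\label{mono}
u^{-\gamma}I(u)=\frac1B\int_0^1x^{\gamma-1}(1-ux)^{-\gamma}\,dx\quad\text{is increasing on }(0,1].
\end{equation}

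\section{Auxiliary results}

For $0<u<1$ we write
\[
v=v(u)=\frac{2u}{1+u},\qquad\text{so that}\quad v<\sqrt u .
\]
The first lemma is the comparison of circle means.

\begin{lem}\label{circle}
Let $p\ge2$, let $f$ be analytic in $\D$, let $0<s,t<1$ and put $u=\phi_t(s)$. Then
\[
\langle|T_tf|^p\rangle_s\le\frac{t^{1-p}}{1-t}\,u\,v^{p-2}\,\langle|f|^p\rangle_u .
\]
\end{lem}

\begin{proof}
If $|z|^2\le s$, then $2\operatorname{Re}z\le1+s$, and \eqref{phi} gives
\[
\operatorname{Re}\frac1{\phi_t(z)}\ge1+\frac{\lambda(1-s)}2=\frac12\Big(1+\frac1u\Big)=\frac1v .
\]
Thus $|\phi_t(z)|\le v<\sqrt u$ for $|z|^2\le s$.

Let $h$ be the harmonic function in the disk $|w|^2<u$ with boundary values $|1-w|^2|f(w)|^p$. The latter function is subharmonic, since its logarithm is, so $h$ majorizes it in this disk. Applying \eqref{poisson} first to $h$ at $u$ and then to $h\circ\phi_t$ at $s$, we get
\begin{align*}
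(1-u)\langle|f|^p\rangle_u=h(u)=h(\phi_t(s))
&\ge(1-s)\Big\langle\frac{|1-\phi_t(z)|^2}{|1-z|^2}\,|f(\phi_t(z))|^p\Big\rangle_s\\
&=(1-s)\lambda^2\big\langle|\phi_t|^2|f\circ\phi_t|^p\big\rangle_s ,
\end{align*}
where the last step is \eqref{phi}. Since $1-u=\lambda(1-s)u$, it follows that
\[
\langle|T_tf|^p\rangle_s\le t^{-p}v^{p-2}\big\langle|\phi_t|^2|f\circ\phi_t|^p\big\rangle_s\le t^{-p}v^{p-2}\,\frac u\lambda\,\langle|f|^p\rangle_u .\qedhere
\]
\end{proof}

The second lemma bounds the weight that will appear in Section 4.

\begin{lem}\label{weight}
If $p\ge\max\{2,\,2+2\alpha\}$, then $I(u)\,v^{p-2}\le u^{1+\alpha}$ for $0<u<1$.
\end{lem}

\begin{proof}
If $\gamma\le\frac12$, then $p\ge4+2\alpha$, and the claim follows from $I\le1$ and $v<\sqrt u$.

Let $\gamma>\frac12$. Then $\psi(t)\le\psi(1-t)$ for $t\le\frac12$, so $I(\frac12)\le\frac12$. Since $\psi$ increases on $[\frac12,1)$, the function $I$ is convex on $[\frac12,1]$, and therefore $I(u)\le u$ there. For $u\le\frac12$, \eqref{mono} gives $I(u)\le\frac12(2u)^\gamma$. Altogether,
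\begin{equation}\label{Ibound}
I(u)\le u\,\min\{1,2u\}^{\gamma-1}.
\end{equation}
Put $q=v^2/u=4u/(1+u)^2$. Then $v\le q\le1$, and $q^2\le2u$ because $(1+u)^4\ge(1+2u)^2\ge8u$. Using first $p\ge2+2\alpha$ and then $p\ge2$, we obtain
\[
u^{-\alpha}v^{p-2}=q^\alpha v^{p-2-2\alpha}\le q^{p-2-\alpha}=q^{p(1-\gamma)}\le q^{2(1-\gamma)}\le\min\{1,2u\}^{1-\gamma}.
\]
Multiplying this by \eqref{Ibound} proves the lemma.
\end{proof}

\section{The norm of the Hilbert matrix operator on $A^p_\alpha$}

The upper bound follows by integrating Lemma \ref{circle} in $s$ and $t$. The lower bound is known \cite[Theorem 1.1]{K18}. For completeness we include the usual test function argument; compare \cite{DJV} and \cite[Section 2]{WZZ}.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Upper bound.} Let $f\in A^p_\alpha$ and set
\[
d\mu(u)=(\alpha+1)\langle|f|^p\rangle_u(1-u)^\alpha\,du,
\]
a measure on $(0,1)$ of total mass $\norm f^p$. For fixed $t$, the substitution $u=\phi_t(s)$ maps $(0,1)$ onto $(t,1)$, and by \eqref{phi}
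\[
1-s=\frac t{1-t}\,\frac{1-u}u,\qquad ds=\frac t{1-t}\,\frac{du}{u^2}.
\]
Since $t^{2+\alpha-p}(1-t)^{-2-\alpha}=\psi(t)^p$, integrating Lemma \ref{circle} against $(\alpha+1)(1-s)^\alpha ds$ gives
\[
\norm{T_tf}^p\le\psi(t)^p\int_t^1\frac{v^{p-2}}{u^{1+\alpha}}\,d\mu(u).
\]
By \eqref{rep} and H\"older's inequality, $|\Hi f(z)|^p\le B^{p-1}\int_0^1\psi(t)^{1-p}|T_tf(z)|^p\,dt$. Tonelli's theorem and Lemma \ref{weight} now yield
\begin{align*}
\norm{\Hi f}^p&\le B^{p-1}\int_0^1\psi(t)\int_t^1\frac{v^{p-2}}{u^{1+\alpha}}\,d\mu(u)\,dt\\
&=B^p\int_0^1\frac{I(u)\,v^{p-2}}{u^{1+\alpha}}\,d\mu(u)\le B^p\norm f^p .
\end{align*}

\emph{Lower bound.} The function $f_c(z)=(1-z)^{-c}$ belongs to $A^p_\alpha$ exactly when $c<\gamma$, so $\norm{f_c}\to\infty$ as $c\uparrow\gamma$ by Fatou's lemma. For $\frac\gamma2<c<\gamma$, formulas \eqref{rep} and \eqref{phi} give
\[
\Hi f_c=f_c\,g_c,\qquad g_c(z)=\int_0^1(1-t)^{-c}\big(1-(1-t)z\big)^{c-1}\,dt .
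\]
Since $|1-(1-t)z|\ge t$, the integrand is dominated by $t^{\gamma/2-1}(1-t)^{-\gamma}$. Hence $g_c(z)\to B$ as $(c,z)\to(\gamma,1)$. Given $0<b<B$, choose $0<\eta<\frac\gamma2$ such that $|g_c(z)|\ge b$ whenever $z\in\D$, $|1-z|<\eta$ and $\gamma-\eta<c<\gamma$. On the rest of $\D$ we have $|f_c|\le1/\eta$. For these $c$, therefore,
\[
\norm{\Hi f_c}^p\ge b^p\big(\norm{f_c}^p-\eta^{-p}\big).
\]
Dividing by $\norm{f_c}^p$ and letting $c\uparrow\gamma$ and then $b\uparrow B$, we get $\opnorm\ge B$.
\end{proof}

We close with some cases in which Lemma \ref{weight} is immediate.

\begin{example}\label{ex}
Let $p\ge2$. By \eqref{mono} we have $I(u)\le u^\gamma$, and so $I(u)v^{p-2}\le u^{\gamma+p/2-1}$. This already gives the conclusion of Lemma \ref{weight} when
\begin{equation}\label{easy}
\frac p2+\frac{2+\alpha}p\ge2+\alpha .
\end{equation}
For $\alpha=0$, condition \eqref{easy} is the inequality between the arithmetic and geometric means. Thus the theorem of Bo\v{z}in and Karapetrovi\'c \cite{BK} follows from Lemma \ref{circle} and H\"older's inequality, without the Beta function inequality used in \cite{BK,LMW19}. Condition \eqref{easy} also holds throughout case (a), where $\frac p2+\frac\gamma4\ge2+\alpha$. Finally, \eqref{easy} is equivalent to $\gamma\le\frac p{2p-2}$. This is the range obtained for even $p$ in \cite[Theorem 1.3]{WZZ}, which therefore extends to all real $p\ge2$.
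\end{example}

\end{document}
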